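\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A short proof of the contractivity of the Riesz projection]
{A short proof of the contractivity of the Riesz projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu and Li that the Riesz projection is a contraction from $L^q$ to $L^{4(1-1/q)}$ for $1<q<\infty$. The theorem turns out to be the sub-mean-value inequality for one explicit function, whose subharmonicity follows by completing a square.
\end{abstract}

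\maketitle

\section{The main result}

Write $\D$ for the open unit disc, $\T$ for its boundary, and $m$ for the normalized arc length measure on $\T$. All $L^p$ spaces below are taken with respect to $m$. The Riesz projection acts on trigonometric polynomials by
$$
\mathcal P\left(\sum_{n\in\mathbb Z}c_nz^n\right)=\sum_{n\geq 0}c_nz^n .
$$
By a theorem of M.~Riesz \cite{Rie28}, it has a bounded extension to $L^q$ whenever $1<q<\infty$. Hollenbeck and Verbitsky \cite{HV00} showed that the norm of this extension is $1/\sin(\pi/q)$, which exceeds one unless $q=2$.

To obtain a contraction, one must therefore lower the exponent of the target space. The \emph{critical exponent} $\mathfrak p(q)$ is the supremum of those $p>0$ for which
$$
\|\mathcal Pf\|_{L^p}\leq\|f\|_{L^q},\qquad f\in L^q .
$$
Its study began with Marzo and Seip \cite{MS11}, who found that $\mathfrak p(\infty)=4$. Brevig, Ortega-Cerd\`a, Seip, and Zhao \cite{BOSZ18} proved that $\mathfrak p(q)\leq 4(1-1/q)$ for $1<q\leq\infty$ and conjectured equality. The limiting case $q=1$, in which the $L^p$ norm becomes the geometric mean, was settled by Brevig, Llinares, and Seip \cite{BLS24}. Fu and Li \cite{FL26} then established the conjecture by proving the following theorem.

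\begin{theorem}[Fu and Li]\label{thm:main}
Let $1<q<\infty$ and $p=4(1-1/q)$. Then
$$
\|\mathcal Pf\|_{L^p}\leq\|f\|_{L^q}\qquad\text{for every } f\in L^q .
$$
\end{theorem}

The proof in \cite{FL26} rests on the subharmonicity of
\begin{equation}\label{eq:FL}
G(\zeta)=\inf_{a>0}\left\{\frac pq\,\Big|a+\frac{\zeta}{a}\Big|^q+1-\frac pq-a^p\right\}.
\end{equation}
To verify it, Fu and Li locate the minimizer, prove that it is unique, show by the implicit function theorem that it is smooth in $\zeta$, and then compute $\Delta G$ by implicit differentiation. The later descriptions of the equality cases, by Casta\~no Mar\'in \cite{CM26} and by Andersson, Bampouras, and Llinares \cite{ABL26}, rely on the same function and the same computation.

The purpose of this note is to prove Theorem~\ref{thm:main} with no minimization at all. From \cite{FL26} we keep the expression $|a+\zeta/a|^q$ and the idea of substituting for $\zeta$ the product of the analytic part of $f$ and the conjugate of its co-analytic part, but we use none of the results of that paper. The new step is to take $a^p$ to be the \emph{Poisson extension of $|\mathcal Pf|^p$}. The resulting function is explicit, and one short calculation shows that it is subharmonic for all $q$ at once. The use of subharmonic functions for sharp inequalities of this kind is classical; see Pichorides \cite{Pic72}, the account of Cole's work in \cite{Gam78}, and \cite{HV00}. Treating an average of $|\mathcal Pf|^p$ as an additional variable is in the spirit of the Bellman function method \cite{NT97}.

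\section{The proof of Theorem \ref{thm:main}}

From now on $1<q<\infty$ and $p=4(1-1/q)$. Let $f$ be a trigonometric polynomial, and write it as $f=g+\overline h$, where $g=\mathcal Pf$ and $h$ is an analytic polynomial vanishing at the origin. At the points of $\T$ where $g\neq0$, we have
$$
|f|=\left|\,|g|+\frac{gh}{|g|}\,\right| .
$$
The product $gh$ is holomorphic in $\D$ and vanishes at the origin. We shall extend $|g|$ from $\T$ to $\D$ in such a way that its $p$th power is harmonic. The right-hand side then takes the value $\|g\|_{L^p}$ at the origin, and so all we need is the following fact.

\begin{lemma}\label{lem:subharmonic}
Let $u$ be a positive harmonic function and $\varphi$ a holomorphic function on an open subset of $\C$. Then
$$
W:=\left|u^{1/p}+\frac{\varphi}{u^{1/p}}\right|^q
$$
is subharmonic on that set.
\end{lemma}

We deduce the theorem now and prove the lemma in Section~\ref{sec:lemma}. The parameter $\varepsilon$ below serves only to avoid the zeros of $g$.

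\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f=g+\overline h$ be as above, and fix $\varepsilon>0$. Let $u$ be the Poisson extension of $(|g|^2+\varepsilon)^{p/2}$ from $\T$ to $\overline\D$, and form $W$ with $\varphi=gh$. Since $u$ is continuous and positive on $\overline\D$, the function $W$ is continuous on $\overline\D$. On $\T$,
$$
W^{2/q}=|g|^2+\varepsilon+2\re(gh)+\frac{|g|^2|h|^2}{|g|^2+\varepsilon}\leq|f|^2+\varepsilon .
$$
As $\varphi(0)=0$ and $W$ is subharmonic in $\D$, we get
$$
\|g\|_{L^p}^q\leq u(0)^{q/p}=W(0)\leq\int_\T W\,dm\leq\int_\T\big(|f|^2+\varepsilon\big)^{q/2}\,dm .
$$
Letting $\varepsilon\to0$ proves the theorem for trigonometric polynomials. The general case follows by density, because $\mathcal P$ is bounded on $L^q$ and $q-p=(q-2)^2/q\geq0$.
\end{proof}

\section{Proof of Lemma \ref{lem:subharmonic}}\label{sec:lemma}

As in \cite{FL26}, it is convenient to use the halved exponents $P=p/2$ and $Q=q/2$. The relation between $p$ and $q$ then reads
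\begin{equation}\label{eq:PQ}
Q(1-P)=1-Q .
\end{equation}
We write $\partial=\partial/\partial z$ and $\overline\partial=\partial/\partial\overline z$, so that $\Delta=4\overline\partial\partial$.

\begin{proof}[Proof of Lemma \ref{lem:subharmonic}]
Put $x=u^{1/P}$. Then $W=S^Q$, where
$$
S:=\frac{|x+\varphi|^2}{x}=x+\varphi+\overline\varphi+\frac{|\varphi|^2}{x}.
$$
The function $W$ is continuous and nonnegative, so the sub-mean-value inequality holds trivially at its zeros. Since subharmonicity is a local property, it suffices to show that $\overline\partial\partial W\geq0$ on the open set $\{S>0\}$, where $W$ is smooth.

Set
$$
\alpha:=\frac{\partial x}{x}=\frac{\partial u}{Pu},\qquad \beta:=\varphi'-\alpha\varphi .
$$
Because $u$ is real and harmonic and $\varphi$ is holomorphic,
$$
\overline\partial x=\overline\alpha x,\qquad
\overline\partial\alpha=-P|\alpha|^2,\qquad
\overline\partial\beta=P|\alpha|^2\varphi,\qquad
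\overline\partial\Big(\frac{\overline\varphi}{x}\Big)=\frac{\overline\beta}{x}.
$$
Differentiating $S$ twice, we obtain
\begin{align}
\partial S&=\alpha x+\varphi'+\beta\,\frac{\overline\varphi}{x},\label{eq:first}\\
\overline\partial\partial S&=(1-P)|\alpha|^2x+\frac{|\beta|^2}{x}+\frac{P|\alpha\varphi|^2}{x}.\label{eq:second}
\end{align}
Since $\varphi'=\alpha\varphi+\beta$, formula \eqref{eq:first} says that $\partial S=X+Y$, where
$$
X:=\alpha(x+\varphi),\qquad Y:=\frac{\beta(x+\overline\varphi)}{x}.
$$
These satisfy $|X|^2=S|\alpha|^2x$ and $|Y|^2=S|\beta|^2/x$. Discarding the last term of \eqref{eq:second}, which is nonnegative, we therefore have
$$
S\,\overline\partial\partial S\geq(1-P)|X|^2+|Y|^2 .
$$
The chain rule and \eqref{eq:PQ} now give
\begin{align*}
S^{2-Q}\,\overline\partial\partial W
&=QS\,\overline\partial\partial S+Q(Q-1)|\partial S|^2\\
&\geq(1-Q)|X|^2+Q|Y|^2+Q(Q-1)|X+Y|^2\\
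&=\big|(Q-1)X+QY\big|^2\geq0 .\qedhere
\end{align*}
\end{proof}

\begin{remark}
Although this is not needed above, Lemma~\ref{lem:subharmonic} also explains why the infimum \eqref{eq:FL} is subharmonic. Substitute $a^p=\re w$. By the lemma, applied on complex lines, the expression in braces becomes a plurisubharmonic function of $(w,\zeta)$ on $\{\re w>0\}\times\C$, and it does not depend on $\operatorname{Im}w$. Kiselman's minimum principle \cite{Kis78} states that the infimum over $w$ of such a function is subharmonic in $\zeta$ (or identically $-\infty$, which is excluded here by $G(0)=0$).
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABL26}
V.~Andersson, K.~Bampouras, and A.~Llinares,
\emph{Extremal properties of the backward shift operator on Hardy spaces},
preprint (2026), arXiv:2612.08959.

\bibitem{BLS24}
O.~F. Brevig, A.~Llinares, and K.~Seip,
\emph{Critical exponents of the Riesz projection},
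arXiv:2402.09787 (2024).

\bibitem{BOSZ18}
O.~F. Brevig, J.~Ortega-Cerd\`a, K.~Seip, and J.~Zhao,
\emph{Contractive inequalities for Hardy spaces},
Funct. Approx. Comment. Math. \textbf{59} (2018), 41--56.

\bibitem{CM26}
L.~M. Casta\~no Mar\'in,
\emph{Extremizers for contractive Riesz projections},
preprint (2026), arXiv:2611.39244.

\bibitem{FL26}
X.~Fu and D.~Li,
\emph{On the contractivity of the Riesz projection},
preprint (2026), arXiv:2609.08603.

\bibitem{Gam78}
T.~W. Gamelin,
\emph{Uniform algebras and Jensen measures},
London Math. Soc. Lecture Note Ser. 32, Cambridge University Press, 1978.

\bibitem{HV00}
B.~Hollenbeck and I.~E. Verbitsky,
\emph{Best constants for the Riesz projection},
J. Funct. Anal. \textbf{175} (2000), 370--392.

\bibitem{Kis78}
C.~O. Kiselman,
\emph{The partial Legendre transformation for plurisubharmonic functions},
Invent. Math. \textbf{49} (1978), 137--148.

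\bibitem{MS11}
J.~Marzo and K.~Seip,
\emph{$L^\infty$ to $L^p$ constants for Riesz projections},
Bull. Sci. Math. \textbf{135} (2011), 324--331.

\bibitem{NT97}
F.~Nazarov and S.~Treil,
\emph{The hunt for a Bellman function: applications to estimates for singular integral operators and to other classical problems of harmonic analysis},
St. Petersburg Math. J. \textbf{8} (1997), 721--824.

\bibitem{Pic72}
S.~K. Pichorides,
\emph{On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov},
Studia Math. \textbf{44} (1972), 165--179.

\bibitem{Rie28}
M.~Riesz,
\emph{Sur les fonctions conjugu\'ees},
Math. Z. \textbf{27} (1928), 218--244.

\end{thebibliography}

\end{document}
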